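\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bfe}{\mathbf{e}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pdim}{Pdim}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{\bf Minimax Error Bounds for Low-Rank and Double Sparse Multiclass Classification with Arbitrary Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
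We study multinomial logistic classification with $d$ features, $L$ classes and a structured coefficient matrix. Neither the distribution of the features nor the size of the coefficients is restricted. For any set of matrices of pseudo-dimension $D$, convex or not, we show that the class probabilities can be estimated with squared Hellinger risk at most $CD/n$, where $C$ is an absolute constant. For matrices of rank at most $r_0$, $r_0\ge2$, this gives the exact order $(r_0(L+d)/n)^{(\alpha+1)/(\alpha+2)}$ of the minimax misclassification excess risk, for every low-noise exponent $\alpha\in[0,\infty]$ and every $n\ge r_0(L+d)$. The result removes the boundedness assumptions and the condition number from a bound of Levy and Abramovich. For double row-wise sparsity we also improve their rate, and we prove a matching lower bound for equally sparse rows. Finally, under a standard hardness conjecture, no polynomial-time classifier attains the low-rank rate in this generality.
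\end{abstract}

\section{Introduction}

When a classification problem has many features and many classes, a linear classifier can have far more coefficients than there are observations. Accurate prediction then relies on some structure in the $d\times L$ coefficient matrix $B$. The matrix may have few non-zero rows ({\em global row-wise} sparsity), these rows may themselves be sparse ({\em double row-wise} sparsity), or it may have {\em low rank}. The basic question is what misclassification error each structure allows.

For multinomial logistic regression this question was studied by \citet{AGL} under global sparsity and by \citet{LA} under all three structures. Under a low-noise condition with exponent $\alpha$, the latter paper bounds the excess risk of a nuclear norm penalized classifier by
\begin{equation}\label{eq:old}
\left(C\,\frac{\tau_1(V)}{\tau_d(V)}\,\frac{r_0(L-1+d)}{n}\right)^{\frac{\alpha+1}{\alpha+2}} .
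\end{equation}
Here $r_0$ is the rank of $B$, and $\tau_1(V)$, $\tau_d(V)$ are the extreme eigenvalues of the second moment matrix of the features. Its row-wise bounds have the same form, with a restricted eigenvalue in place of the condition number. In all three cases the constants depend on a uniform bound for the linear scores. This is a severe restriction for large $L$. With bounded scores all class probabilities are of order $1/L$, so even the Bayes classifier is almost always wrong.

Distribution-free results are available, at the price of logarithmic factors. The multiclass learning theory of \citet{Cohen}, \citet{Pab} and \citet{Li} bounds the excess risk, up to such factors, in terms of the Natarajan and DS dimensions. For unstructured linear classifiers \citet{DS} control the DS dimension by a convexity argument. Low-rank matrices do not form a convex set, and the usual estimate through the graph dimension costs a further factor $\ln L$. In binary logistic regression, the $\rho$-estimators of \citet{BC} need no design assumptions and have squared Hellinger risk at most of order $(d/n)\ln(en/d)$. \citet{CPZ} showed that the likelihood ratio statistic does carry this logarithm in the worst case.

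In this paper we remove the assumptions without paying any logarithmic factor. We prove an oracle inequality for arbitrary sets of coefficient matrices. It yields a single adaptive classifier that attains all three rates of \citet{LA} for every design and every size of the coefficients. For low rank we show that the rate is minimax for all $\alpha$. For double sparsity their rate is in general not minimax: $L$ can be replaced by the number of non-zero coefficients whenever the latter is smaller. Our classifiers are not computationally efficient. For low rank we show that this is unavoidable if noisy sparse linear equations are pseudorandom.

The upper bounds use several classical devices: leave-one-out prediction \citep{HLW}, its Bayesian analysis \citep{HKS}, tensorization of the Hellinger affinity \citep{LeCam}, and the information chain rule as in \citet{YB}. The main new step is Lemma~\ref{lem:block}. It compares the observed labels with three draws from their leave-one-out posterior. The normalizing constant of a candidate model cancels in these comparisons, so they are affine inequalities in the candidate matrix, and their number does not depend on $L$.

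Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} states the results. Section~\ref{sec:remarks} discusses what remains open. The proofs are in the Appendix.

\section{Sparse multinomial logistic regression}\label{sec:model}

We observe $n$ independent copies of $(X,Y)\in\R^d\times[L]$, where $[L]=\{1,\dots,L\}$. Let $\mathbb P_X$ be the law of $X$, and let $p(x)$ be the vector of conditional class probabilities. The multinomial logistic model with matrix $B=(\beta_1,\dots,\beta_L)$ states that $p=p_B$, where
\[
p_{B,l}(x)=\frac{\exp(\beta_l^Tx)}{\sum_{k=1}^L\exp(\beta_k^Tx)},\qquad l\in[L].
\]
Following \citet{LA}, we identify $B$ by requiring zero row sums. Among such matrices we consider two classes.
\begin{itemize}
\item $\cM^*(r_0)$ consists of the matrices of rank at most $r_0$.
\item $\cM(d_0,\mm)$ consists of the matrices that vanish outside some $d_0$ rows, which have at most $m_1,\dots,m_{d_0}$ non-zero entries respectively. Here $d_0\le d$ and $2\le m_j\le L$. Global sparsity is the case $m_j=L$.
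\end{itemize}

The regret of a label $a$ under a probability vector $p$ is $\reg(a,p)=\max_lp_l-p_a$. The misclassification excess risk of a classifier $\widehat\eta$ is $\cE(\widehat\eta)=\E\reg(\widehat\eta(X),p(X))$, where $X$ is independent of the sample. Estimators and classifiers may be randomized and need not belong to the model.

Fix $C_0\ge1$ and $0<h^*<1$, and let $p_{(1)}\ge p_{(2)}$ be the two largest entries of $p$. The low-noise condition with exponent $\alpha\in[0,\infty]$ is as follows.

\begin{assumption}\label{as:noise}
$P\big(p_{(1)}(X)-p_{(2)}(X)\le h\big)\le C_0h^\alpha$ for all $0<h\le h^*$.
\end{assumption}

It is void for $\alpha=0$. For $\alpha=\infty$ we read $h^\infty=0$, which gives a hard margin $h^*$. Put
\[
\cR_n(\cM_0,\alpha)=\inf_{\widehat\eta}\sup_{B,\mathbb P_X}\cE(\widehat\eta),
\qquad
\psi_\alpha(D)=\min(1,D/n)^{\frac{\alpha+1}{\alpha+2}},
\]
where the supremum is over all $B\in\cM_0$ and all $\mathbb P_X$ satisfying Assumption~\ref{as:noise}. The letters $c,C$ denote positive absolute constants, and $C'$ denotes constants depending only on $C_0$ and $h^*$.

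Let $H^2(p,q)=1-\sum_l\sqrt{p_lq_l}$ be the squared Hellinger distance. If $a$ maximizes $q$ and $a^*$ maximizes $p$, then
\begin{equation}\label{eq:plug}
\reg(a,p)\le|p_{a^*}-q_{a^*}|+|p_a-q_a|,\qquad \reg^2(a,p)\le\|p-q\|_1^2\le8H^2(p,q).
\end{equation}
A regret in $(0,h]$ is possible only where $p_{(1)}-p_{(2)}\le h$. Under Assumption~\ref{as:noise} we therefore have $\cE(\widehat\eta)\le C_0h^{1+\alpha}+\E\reg^2/h$ for $h\le h^*$. The choice $h=\min\{h^*,(D/n)^{1/(\alpha+2)}\}$ and the trivial bound $\cE\le1$ give
\begin{equation}\label{eq:calib}
\E\reg^2(\widehat\eta(X),p(X))\le CD/n\quad\Longrightarrow\quad\cE(\widehat\eta)\le C'\psi_\alpha(D).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{A general oracle inequality}

We measure the size of $\cM_0\subseteq\R^{d\times L}$ by its pseudo-dimension $\Pdim(\cM_0)$. This is the VC dimension of the family of sets
\[
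\{(A,t)\in\R^{d\times L}\times\R:\ \mathrm{tr}(A^TB)>t\},\qquad B\in\cM_0 .
\]

\begin{theorem}\label{th:oracle}
Let $(\cM_\mu)$ be a countable family of non-empty subsets of $\R^{d\times L}$. Let $D_\mu\ge\max\{1,\Pdim(\cM_\mu)\}$ satisfy $\sum_\mu e^{-D_\mu}\le1$. There is an estimator $\widehat p$ such that, for every distribution of $(X,Y)$,
\[
\E H^2(\widehat p(X),p(X))\le C\inf_\mu\left\{\inf_{B\in\cM_\mu}\E H^2(p_B(X),p(X))+\frac{D_\mu}{n}\right\}.
\]
\end{theorem}

The logistic model need not hold here, so approximate sparsity and misspecification are covered. To apply the theorem, define for given $(d_0,\mm)$
\[
M=\sum_{j=1}^{d_0}m_j,\qquad
D(\ell)=d_0\ln\frac{ed}{d_0}+\sum_{j=1}^{d_0}m_j\ln\Big(e+\frac{\ell}{m_j}\Big).
\]
Up to a constant, $D(L)$ is the complexity in the double sparse bound of \citet[Section 3.2]{LA}. For $m_j=L$ it is of order $d_0L+d_0\ln(ed/d_0)$, the complexity of global sparsity.

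\begin{corollary}\label{cor:adapt}
There is one classifier $\widehat\eta$, depending only on $n,d,L$, such that for all $r_0,d_0,\mm,\alpha$ and all $(B,\mathbb P_X)$ satisfying Assumption~\ref{as:noise},
\[
\cE(\widehat\eta)\le
\begin{cases}
C'\psi_\alpha(r_0(L+d))&\text{if }B\in\cM^*(r_0),\\
C'\psi_\alpha(D(L))&\text{if }B\in\cM(d_0,\mm).
\end{cases}
\]
\end{corollary}

\subsection{Global and double row-wise sparsity}

The terms of $D(L)$ that involve $L$ pay for locating the non-zero entries within each row. In Gaussian regression such terms are necessary \citep{CZZ,LZY}. In classification they stop growing once $L$ exceeds $M$.

\begin{theorem}\label{th:double}
For all $n,d_0,\mm$ and $\alpha\in[0,\infty]$,
\[
\cR_n(\cM(d_0,\mm),\alpha)\le C'\psi_\alpha\big(D(\min\{L,M\})\big),
\]
and this is attained by a classifier that does not depend on $\alpha$. If $d_0\ge4$, $L\ge3$ and all $m_j$ are equal, then also
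\[
\cR_n(\cM(d_0,\mm),\alpha)\ge c\,\psi_\alpha\big(D(\min\{L,M\})\big).
\]
\end{theorem}

For $m_j=m$ the exact complexity is thus of order
\[
d_0\ln\frac{ed}{d_0}+d_0m\ln\Big(e\min\Big\{\frac Lm,\,d_0\Big\}\Big).
\]
It stays bounded as $L\to\infty$, whereas $D(L)$ diverges. The reason is that at most $M$ classes have non-zero coefficients. Every other class has probability at most $1/(L-M)$ at every point, so a class that is likely somewhere is recognized after very few observations.

\subsection{Low-rank sparsity}

\begin{theorem}\label{th:rank}
For all $n$, all $2\le r_0\le\min(d,L-1)$ and all $\alpha\in[0,\infty]$,
\[
c\,\psi_\alpha(r_0(L+d))\le\cR_n(\cM^*(r_0),\alpha)\le C'\psi_\alpha(r_0(L+d)).
\]
\end{theorem}

Hence neither the condition number in \eqref{eq:old} nor the boundedness assumptions are statistically necessary. For $\alpha=0$ the lower bound is stated in \citet[Section 3.3]{LA}. It needs the restriction $r_0\ge2$. Indeed, for $d=r_0=1$ the Bayes label depends only on the sign of $x$, and the most frequent label on each half-line has excess risk $O(n^{-1/2})$ for any $L$.

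\subsection{Computational feasibility}

The classifier behind \eqref{eq:old} solves a convex program, and one would like Theorem~\ref{th:rank} to hold for an efficient classifier too. We rule this out under an instance of the sparse LPN conjecture \citep{Alek}, in its version for large fields \citep{DIJL}.

Let $q$ be the least prime exceeding $N^{1/10}$, and let $s$ be uniform in $\mathbb F_q^N$. A {\em noisy equation} consists of three distinct uniform indices $i,j,l$, three uniform non-zero coefficients $\gamma_1,\gamma_2,\gamma_3$, and the right-hand side $\gamma_1s_i+\gamma_2s_j+\gamma_3s_l+\xi$. The noise $\xi$ is zero with probability $1-1/q$ and uniform otherwise.

\begin{assumption}\label{as:lpn}
No randomized polynomial-time algorithm distinguishes $\lfloor N^{1.3}\rfloor$ noisy equations, drawn independently given $s$, from equations with independent uniform right-hand sides, with advantage bounded away from zero as $N\to\infty$.
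\end{assumption}

The conjectured threshold for this problem is at least of order $N^{3/2}$ equations.

\begin{theorem}\label{th:hard}
Under Assumption~\ref{as:lpn}, no randomized polynomial-time classifier has the following property. Whenever $D=r_0(L+d)$ is large enough and $n\ge D^{1.04}$, its excess risk is at most $1/10$ for all $B\in\cM^*(r_0)$ and all $\mathbb P_X$ with finite rational support such that $p_{(1)}(X)-p_{(2)}(X)>1/2$ almost surely.
\end{theorem}

By Theorem~\ref{th:rank}, $CD$ observations suffice for this task without computational constraints. The gap is therefore polynomial.

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{th:oracle} reduces the upper bound for any further structure to a count of sign patterns. For example, the proof of Lemma~\ref{lem:pdim} below shows that matrices with at most $d_0$ non-zero rows and rank at most $r_0$ have pseudo-dimension $O(r_0(L+d_0)+d_0\ln(ed/d_0))$.

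Some questions remain open. We have not determined the exact rate for rank one or for very unequal $m_j$. The classifier of Theorem~\ref{th:double}, unlike that of Corollary~\ref{cor:adapt}, uses the values of $d_0$ and $\mm$. Theorem~\ref{th:hard} is conditional, and its exponent is not optimized.

\appendix

\section{Proofs of the upper bounds}

\subsection{Proof of Theorem \ref{th:oracle}}

We first fix a design $x_1,\dots,x_N$. The labels $Y_i$ are independent with unknown laws $p=(p_1,\dots,p_N)$. Write $p^B_i=p_B(x_i)$ and
\[
\Delta_I(p,q)=\sum_{i\in I}H^2(p_i,q_i),\qquad \Delta=\Delta_{[N]},\qquad
\Gamma(p)=\inf_\mu\inf_{B\in\cM_\mu}\{\Delta(p,p^B)+D_\mu\}.
\]
A {\em leave-one-out rule} assigns to each $i$ a probability vector $\widehat p_i$ that depends only on the design and on $(Y_j)_{j\ne i}$.

\begin{proposition}\label{prop:loo}
For every design there is a leave-one-out rule with $\E_p\Delta(\widehat p,p)\le C\Gamma(p)$ for all $p$.
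\end{proposition}

The proof rests on the following lemma, in which $C_1$ is a large absolute constant.

\begin{lemma}\label{lem:block}
Let $(p,B)$ be a random pair with finitely many values, where $B\in\cM_0$, and let $D\ge\max\{1,\Pdim(\cM_0)\}$. Given the pair, let the labels be independent with laws $p_i$. Let the integer $k$ satisfy $k\ge C_1(D+\Delta(p,p^B))$ almost surely, and let $I_1,\dots,I_k$ be fixed disjoint, possibly empty, sets of indices. Draw $B^{(j)}$ from the posterior law of $B$ given the labels in $\bigcup_{j'\ne j}I_{j'}$. Then
\[
\frac1k\sum_{j=1}^k\E\prod_{i\in I_j}\Big(1-H^2\big(p_i^B,p_i^{B^{(j)}}\big)\Big)\ge\frac1{576}.
\]
\end{lemma}

We also use the near-optimality of posterior means. Let $\widetilde p_i$ be measurable with respect to a $\sigma$-field $\cG$. The triangle inequality and the convexity of $H^2$ give
\begin{equation}\label{eq:mean}
\E H^2\big(p_i,\E[p_i|\cG]\big)\le4\,\E H^2(p_i,\widetilde p_i).
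\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:loo}]
{\em Step 1: success with constant probability.} Assume the setting of Lemma~\ref{lem:block}. Let $S$ contain each index independently with probability $\rho\le1/4$, and draw $B'$ from the posterior given $S$ and its labels. We claim that
\begin{equation}\label{eq:weak}
P\big(\Delta_{S^c}(p^B,p^{B'})\le8k/\rho\big)\ge10^{-3}.
\end{equation}
Assign each index independently to at most one of $I_1,\dots,I_k$, each block having probability $\rho/(k-1)$, and realize $S$ as $I_1\cup\dots\cup I_{k-1}$. The blocks are exchangeable, so the $k$-th term in Lemma~\ref{lem:block} has expectation at least $1/576$. Given $S,B,B'$, each index outside $S$ falls in $I_k$ independently with probability at least $\rho/k$. Therefore
\[
\frac1{576}\le\E\exp\Big(-\frac\rho k\,\Delta_{S^c}(p^B,p^{B'})\Big).
\]
This implies \eqref{eq:weak}, because $1/576-e^{-8}>10^{-3}$.

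{\em Step 2: repetition.} Now let $p$ have any finitely supported prior. To each value of $p$ attach $\mu$ and $B\in\cM_\mu$ with $\Delta(p,p^B)+D_\mu\le2\Gamma(p)$, and put $k=\lceil2C_1\Gamma(p)\rceil$.

Let $T_0=[N]$. For $g=1,2,\dots$, let $S_g$ contain each element of $T_{g-1}$ independently with probability $\rho_g=(g+1)^{-2}$, and put $T_g=T_{g-1}\setminus S_g$. These sets are independent of $p$ and the labels. Each index belongs to $T=\bigcap_gT_g$ with probability $\prod_g(1-\rho_g)=1/2$.

For each possible value $\nu$ of $(\mu,k)$ we draw matrices $B_{\nu,1},B_{\nu,2},\dots$ recursively. On the event $(\mu,k)=\nu$, say that round $g$ {\em fails} if $\Delta_{T_g}(p^B,p^{B_{\nu,g}})>8k/\rho_g$. The matrix $B_{\nu,g}$ is drawn, with fresh randomness, from the conditional law of $B$ given
\begin{itemize}
\item the sets $S_1,\dots,S_g$, their labels, and $B_{\nu,1},\dots,B_{\nu,g-1}$;
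\item the event that $(\mu,k)=\nu$ and all earlier rounds failed.
\end{itemize}
The draw is made whether or not this event occurs, and is arbitrary if the event has conditional probability zero. Thus no draw uses $p$ or the labels in $T$.

Conditioning on the first $g-1$ rounds and on this event only changes the prior: given $p$, the labels in $T_{g-1}$ are still independent with laws $p_i$. So \eqref{eq:weak} applies on $T_{g-1}$, and the first successful round $G$ satisfies $P(G>g\mid\mu,k)\le(1-10^{-3})^g$. Let $J=(\mu,k,G)$ and $\widetilde p=p^{B_{(\mu,k),G}}$. Then
\begin{equation}\label{eq:cand}
\E\Delta_T(p,\widetilde p)\le2\E\Delta(p,p^B)+16\,\E[k(G+1)^2]\le C\,\E\Gamma(p).
\end{equation}
Since $\sum_{\mu,k,g}e^{-D_\mu-k-g}\le1$, Gibbs' inequality bounds the Shannon entropy of $J$:
\begin{equation}\label{eq:ent}
\Ent(J)\le\E(D_\mu+k+G)\le C\,\E\Gamma(p).
\end{equation}

{\em Step 3: removing the knowledge of $J$.} For $i\in T$, let $\cG_i$ be generated by all the sets and draws above, the labels outside $T$, and the labels $Y_j$ with $j\in T$, $j<i$. Put $q_i=\E[p_i|\cG_i]$ and $v_i=\E[p_i|\cG_i,J]$. These are the corresponding conditional laws of $Y_i$. The chain rule for mutual information therefore gives $\E\sum_{i\in T}KL(v_i,q_i)\le\Ent(J)$. By $2H^2\le KL$ and \eqref{eq:mean}, \eqref{eq:cand}, \eqref{eq:ent},
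\[
\E\Delta_T(p,q)\le8\,\E\Delta_T(p,\widetilde p)+\Ent(J)\le C\,\E\Gamma(p).
\]
Given the sets and the auxiliary randomness, $q_i$ is a function of $(Y_j)_{j\ne i}$. As $P(i\in T)=1/2$, the left side is at least half the Bayes risk among leave-one-out rules. That Bayes risk is thus at most $C\,\E\Gamma(p)$, for every finitely supported prior.

{\em Step 4: minimax.} The leave-one-out rules form a finite product of simplices, on which $\E_p\Delta(\widehat p,p)-C\Gamma(p)$ is convex and continuous. By the minimax theorem, for any finite set of $p$'s some rule makes this quantity non-positive on the whole set. By compactness, one rule does so for all $p$.
\end{proof}

To deduce Theorem~\ref{th:oracle}, take $N=n+1$. Insert the new point $X$ at a uniformly random position among the sample points, and apply the rule for this design at that position. The resulting design is i.i.d.\ and independent of the position. Hence the risk is at most $C\,\E\Gamma(p)/(n+1)$. Moving the expectation inside the infima that define $\Gamma$ gives the stated bound.

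The rule can be chosen measurably in the design. Since $\Gamma\ge1$, some rule with rational entries satisfies Proposition~\ref{prop:loo} with $C+1$ in place of $C$. Take the first one in a fixed enumeration. Both sides of the inequality are continuous in $p$ and Borel in the design, so only rational $p$ need to be checked, and the choice is Borel. \qed

\subsection{Proof of Corollary \ref{cor:adapt}}

\begin{lemma}\label{lem:pdim}
We have $\Pdim(\cM^*(r_0))\le Cr_0(L+d)$. The set of $(d_0,\mm)$-sparse matrices supported on $\ell$ given columns, with or without zero row sums, has pseudo-dimension at most $CD(\ell)$.
\end{lemma}

Apply Theorem~\ref{th:oracle} to all the classes $\cM^*(r_0)$ and $\cM(d_0,\mm)$, with $D_\mu=Cr_0(L+d)$ and $D_\mu=CD(L)$ respectively. Since $D(L)\ge\sum_jm_j$, we have $\sum_\mu e^{-D_\mu}\le1$ for large $C$. Let $\widehat\eta$ maximize $\widehat p$, and use \eqref{eq:plug} and \eqref{eq:calib}. This also proves the upper bound in Theorem~\ref{th:rank}. \qed

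\subsection{Proof of the upper bound in Theorem \ref{th:double}}

If $L\le e^{20}M$, Corollary~\ref{cor:adapt} suffices. Otherwise put $\tau=\sqrt{M/L}$ and $\lambda=\ln(1/\tau)>10$.

\begin{lemma}\label{lem:small}
For probability vectors $p,v,q$ let $\delta=H^2(p,v)+KL(v,q)/\lambda$. Then
\begin{enumerate}
\item[(i)] $\sum_ap_a\mathbf 1\{p_a\ge\tau,\ q_a<4\tau^2\}\le C\delta$;
\item[(ii)] $(p_a-q_a)^2\le C\delta$ whenever $q_a\le2\tau$;
\item[(iii)] $\tau H^2(p,q)\le C\delta$.
\end{enumerate}
\end{lemma}

We need one consequence of Proposition~\ref{prop:loo}. Let $p=p^B$, with $B$ in a known set of pseudo-dimension at most $D$, where $D\ge1$. Let $S$ contain each index $i$ independently with probability $\rho_i$, and let its labels be independent with laws $p_i$. Let $\widetilde p_i$ be the rule for the design $S\cup\{i\}$, evaluated at $i$. It does not depend on whether $i\in S$, and so
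\begin{equation}\label{eq:sub}
\sum_i\rho_i\,\E H^2(\widetilde p_i,p_i)=\E\Delta_S(\widetilde p,p)\le CD.
\end{equation}
The rule does not use the numbers $\rho_i$.

Fix a design and a finitely supported prior on $B\in\cM(d_0,\mm)$, and write $p=p^B$. Let $\cA=\cA(B)$ be a set of $M$ labels containing the non-zero columns of $B$. The labels outside $\cA$ are equally likely, so $p_{ia}\le2/L\le2\tau^2$ for $a\notin\cA$. Assign the indices independently and uniformly to four sets $F_1,\dots,F_4$.

{\em Step 1: predictive distributions.} Reveal the partition and the labels in $F_1$. Then reveal the labels in $F_2$, followed by those in $F_4$, one at a time. Let $\cG_i$ be the information available just before $Y_i$ is revealed, and put
\[
q_i=\E[p_i|\cG_i],\qquad v_i=\E[p_i|\cG_i,\cA],\qquad \delta_i=H^2(p_i,v_i)+KL(v_i,q_i)/\lambda .
\]
When $\cA$ is known, Lemma~\ref{lem:pdim} lets us apply \eqref{eq:sub} with $S=F_1$ and $D=CD(M)$. With \eqref{eq:mean} this gives $\E\sum_iH^2(p_i,v_i)\le CD(M)$. The chain rule gives $\E\sum_iKL(v_i,q_i)\le\ln\binom LM\le3M\lambda$. Hence
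\begin{equation}\label{eq:delta}
\E\sum_{i\in F_2\cup F_4}\delta_i\le CD(M).
\end{equation}

{\em Step 2: a short list of labels.} Let $\hA=\{Y_i:\ i\in F_2,\ q_{i,Y_i}\ge4\tau^2\}$. If $q_{ia}\ge4\tau^2$, then $P(Y_i=a,\ a\notin\cA\mid\cG_i)\le2\tau^2\le q_{ia}/2$. Sum this over $i\in F_2$ and over such labels $a$ not yet in the list. We get $\E|\hA\setminus\cA|\le\E|\hA|/2$, so $\E|\hA|\le2M$.

Let $w_a=\sum_{i=1}^Np_{ia}\mathbf 1\{p_{ia}\ge\tau\}$, which vanishes for $a\notin\cA$. Let $N_a$ count the $i\in F_2$ with $Y_i=a$ and $p_{ia}\ge\tau$. Given $B$, it is a sum of independent Bernoulli variables with total mean $w_a/4$. The inequality $(z-t)_+\le z^2/(4t)$ then gives $\E(w_a/8-N_a)_+\le1/2$. For $a\notin\hA$, every index counted by $N_a$ has $q_{ia}<4\tau^2$. By Lemma~\ref{lem:small}(i) and \eqref{eq:delta},
\begin{equation}\label{eq:miss}
\E\sum_{a\notin\hA}w_a\le4M+8\,\E\sum_{i\in F_2}\sum_ap_{ia}\mathbf 1\{p_{ia}\ge\tau,\ q_{ia}<4\tau^2\}\le CD(M).
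\end{equation}

{\em Step 3: estimation within the list.} Condition on $B$, on $F_1,F_2$ and on their labels. Each remaining index belongs to $S=\{i\in F_3:Y_i\in\hA\}$ independently with probability $p_i(\hA)/2$. Given $S$, its labels are independent with laws $p_i(\cdot|\hA)$. These laws form a logistic model whose matrix consists of the columns of $B$ in $\hA$. So \eqref{eq:sub} yields distributions $u_i$ on $\hA$ with
\begin{equation}\label{eq:list}
\E\sum_{i\in F_4}p_i(\hA)\,H^2\big(u_i,p_i(\cdot|\hA)\big)\le C\,\E D(|\hA|)\le CD(M).
\end{equation}
Here we used Lemma~\ref{lem:pdim} and the concavity of $D(\cdot)$. If $\hA$ is empty, the summands are read as zero.

{\em Step 4: the classifier.} Let $i\in F_4$, and let $a^*$ maximize $p_i$. If $\max_aq_{ia}\le2\tau$, predict a maximizer of $q_i$. By \eqref{eq:plug} and Lemma~\ref{lem:small}(ii), the squared regret is at most $C\delta_i$. Otherwise predict a maximizer of $u_i$, or any label if $\hA$ is empty. There are then three cases.
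\begin{itemize}
\item If $a^*\in\hA$, then by \eqref{eq:plug} the squared regret is at most $8$ times the summand in \eqref{eq:list}.
\item If $a^*\notin\hA$ and $p_{ia^*}\ge\tau$, it is at most $p_{ia^*}$. The sum of these terms is controlled by \eqref{eq:miss}.
\item If $p_{ia^*}<\tau$, it is at most $\tau^2$. Some label has $q_{ia}>2\tau$ and $p_{ia}<\tau$, so $H^2(p_i,q_i)\ge c\tau$. Lemma~\ref{lem:small}(iii) gives $\tau^2\le C\delta_i$.
\end{itemize}
The expected sum of squared regrets over $F_4$ is thus at most $CD(M)$. The prediction at $i$ uses neither $B$ nor $Y_i$, and $P(i\in F_4)=1/4$. Hence the leave-one-out Bayes risk for the total squared regret is at most $CD(M)$.

This loss is linear in a randomized rule. The minimax step and the passage to random design in the proof of Theorem~\ref{th:oracle} therefore apply unchanged. They give a classifier with $\E\reg^2\le CD(M)/n$, and \eqref{eq:calib} finishes the proof. \qed

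\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{lem:block}}

Let $Z_j=(Y_i)_{i\in I_j}$, and let $Z_{-j}$ denote the other blocks. Write $P_j=\bigotimes_{i\in I_j}p_i$ and $Q_j^B=\bigotimes_{i\in I_j}p_i^B$. Regard $\sqrt{Q_j^B}$ as a Euclidean unit vector. Since $B$ and $B^{(j)}$ are i.i.d.\ given $Z_{-j}$, the $j$-th term in the lemma equals
\[
a_j=\E\|f_j\|_2^2,\qquad\text{where } f_j=\E\Big[\sqrt{Q_j^B}\,\Big|\,Z_{-j}\Big].
\]
Put $t_j=\E\,TV(P_j,Q_j^B)$. We have $TV\le\sqrt2H$, and $H^2$ is subadditive over products. So $k^{-1}\sum_jt_j\le\sqrt{2/C_1}\le1/48$ for large $C_1$.

Set $(p^{j0},B^{j0},Z_j^0)=(p,B,Z_j)$. For each $j$ and $r=1,2,3$, draw $(p^{jr},B^{jr},Z_j^r)$, with fresh randomness, from the conditional law of $(p,B,Z_j)$ given $Z_{-j}$. For $\widetilde B\in\cM_0$ define
\[
\Lambda_{jr}(\widetilde B)=\frac{Q_j^{\widetilde B}(Z_j^r)}{Q_j^{B^{jr}}(Z_j^r)},
\qquad
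W_j(\widetilde B)=\mathbf 1\Big\{\Lambda_{j0}(\widetilde B)>\max_{r=1,2,3}\Lambda_{jr}(\widetilde B)\Big\}.
\]
Let $\varepsilon_1,\dots,\varepsilon_k$ be independent uniform signs, independent of everything so far. Draw $\widehat B$, with fresh randomness, from the posterior of $B$ given the blocks $Z_j$ with $\varepsilon_j=1$. We compare
\[
\pi_j^+=\E[W_j(\widehat B)\mid\varepsilon_j=1]\qquad\text{and}\qquad\pi_j^-=\E[W_j(\widehat B)\mid\varepsilon_j=-1].
\]

{\em The two are close on average.} The function $\ln Q_j^{\widetilde B}(z)$ equals $\sum_{i\in I_j}\widetilde\beta_{z_i}^Tx_i$ minus a term that does not depend on $z$. Thus $\Lambda_{j0}(\widetilde B)>\Lambda_{jr}(\widetilde B)$ is a strict affine inequality in $\widetilde B$. There are $3k$ such inequalities, and they do not involve the signs. By Sauer's lemma, $(W_j(\widetilde B))_{j\le k}$ takes at most $(3ek/D)^D$ values on $\cM_0$. The maximal inequality for finitely many Rademacher sums gives, for large $C_1$,
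\begin{equation}\label{eq:rad}
\frac1k\sum_j(\pi_j^+-\pi_j^-)=\frac2k\,\E\sum_j\varepsilon_jW_j(\widehat B)\le2\sqrt{\frac{2D\ln(3ek/D)}{k}}\le\frac1{16}.
\end{equation}

{\em An unused block.} Suppose $\varepsilon_j=-1$. Given the signs, $Z_{-j}$ and $\widehat B$, the four triples $r=0,\dots,3$ are i.i.d. At most one of the four ratios is a strict maximum, so $\pi_j^-\le1/4$.

{\em A used block.} Condition on the signs, with $\varepsilon_j=1$. The matrices $B$ and $\widehat B$ are i.i.d.\ given the used blocks, which include $Z_j$. Hence $P(\Lambda_{j0}(\widehat B)\ge1)\ge1/2$.

For $r\ge1$, the triple $(p^{jr},B^{jr},Z_j^r)$ is independent of $\widehat B$ given $Z_{-j}$. Replacing the law of $Z_j^r$ by $Q_j^{B^{jr}}$ changes the probability of any event by at most $t_j$. For any two laws, $Q(Q'\ge Q)\le\langle\sqrt Q,\sqrt{Q'}\rangle$. Therefore
\[
P\big(\Lambda_{jr}(\widehat B)\ge1\big)\le t_j+\E\Big\langle\sqrt{Q_j^{\widehat B}},f_j\Big\rangle\le t_j+\sqrt{a_j}.
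\]
It follows that $\pi_j^+\ge1/2-3t_j-3\sqrt{a_j}$.

Inserting both estimates in \eqref{eq:rad} gives
\[
\frac3k\sum_j\sqrt{a_j}\ge\frac12-\frac1{16}-\frac14-\frac1{16}=\frac18 .
\]
By Jensen's inequality, $k^{-1}\sum_ja_j\ge1/576$. \qed

\subsection{Proof of Lemma \ref{lem:pdim}}

We use Warren's bound \citep{Warren,GJ}: $t\ge k$ real polynomials of degree at most two in $k$ variables have at most $(Ct/k)^k$ sign patterns. Suppose that a set is covered by $e^u$ images of $\R^k$ under polynomial maps of degree at most two. If it shatters $t\ge k$ points, then $2^t\le e^u(Ct/k)^k$. Its pseudo-dimension is therefore at most $C(k+u)$.

For low rank, write $B=UW^T$, so that $k=r_0(L+d)$ and $u=0$. The sparse matrices are covered by coordinate subspaces of dimension at most $M$. The sequence $\mm$ has at most $2^M$ distinct rearrangements, so at most
\[
\binom d{d_0}2^M\prod_j\binom{\ell}{\min(m_j,\ell)}\le e^{CD(\ell)}
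\]
subspaces are needed. \qed

\subsection{Proof of Lemma \ref{lem:small}}

Write $KL(v,q)=\sum_a\kappa_a$ with $\kappa_a=v_a\ln(v_a/q_a)-v_a+q_a$. Then
\[
\kappa_a\ge\frac{(v_a-q_a)^2}{2\max(v_a,q_a)},\qquad \kappa_a\ge v_a\big(\ln(v_a/q_a)-1\big).
\]

(i) Consider a label in the sum. If $v_a<p_a/2$, then $p_a\le C(\sqrt{p_a}-\sqrt{v_a})^2$. Otherwise $\kappa_a\ge p_a(\lambda-\ln8-1)/2\ge p_a\lambda/4$.

(ii) We have $(p_a-v_a)^2\le8H^2(p,v)$. If $v_a\le\sqrt\tau$, then $(v_a-q_a)^2\le2\sqrt\tau\,\kappa_a\le C\kappa_a/\lambda$. Otherwise $\kappa_a\ge v_a(\lambda/2-\ln2-1)\ge(v_a-q_a)^2\lambda/4$.

(iii) Use $H^2(p,q)\le2H^2(p,v)+KL(v,q)$ and $\tau\lambda\le1$. \qed

\section{Proofs of the lower bounds}

Say that $\cM_0$ {\em contains a $K$-cube} if there are points $x_0,\dots,x_K$, a label $a_0$ and pairs of distinct labels $(a_i,b_i)$ with the following property. For every $\sigma\in\{\pm1\}^K$ and $t\in(0,1]$ there is a sequence of matrices $B\in\cM_0$ along which
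\[
p_{B,a_0}(x_0)\to1,\qquad p_{B,a_i}(x_i)\to\frac{1+\sigma_it}2,\qquad p_{B,b_i}(x_i)\to\frac{1-\sigma_it}2\qquad(i\in[K]).
\]
Assouad's method then gives
\begin{equation}\label{eq:assouad}
\cR_n(\cM_0,\alpha)\ge\psi_\alpha(K)/32.
\end{equation}
To see this, we may assume $K\le n$. Put $t=(K/n)^{1/(\alpha+2)}$. Give mass $\omega=1/(2nt^2)$ to each of $x_1,\dots,x_K$ and the remaining mass to $x_0$. For finite $\alpha$ we have $K\omega=t^\alpha/2$, and for $\alpha=\infty$ we have $t=1$. In both cases Assumption~\ref{as:noise} holds far enough along the sequences. By continuity it suffices to bound the risk for the limit laws.

A wrong label at $x_i$ costs at least $\omega t$. If two vectors $\sigma$ differ only at $i$, the corresponding samples have Hellinger affinity at least $(1-\omega t^2)^n\ge1/2$. The two error probabilities at $x_i$ then sum to at least $1/8$. Averaging over $\sigma$ gives risk at least $K\omega t/16$, which is \eqref{eq:assouad}.

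In both constructions below, large coefficients select a pair of labels and the remaining ones set the odds within the pair. Selection by points on a circle is familiar from Natarajan dimension bounds \citep{DSS}. Reading a position from its binary digits is the standard device for sparse halfspaces \citep[see][]{AG}.

\subsection{Lower bound in Theorem \ref{th:rank}}

Let $2\le k\le d$ and $1\le s\le L/2$. Choose distinct unit vectors $v_1,\dots,v_s$ in $\R^k\subseteq\R^d$. For each $j$, the set of $x\in\R^k$ with $v_j^Tx>0$ and $v_j^Tx>v_{j'}^Tx$ for all $j'\ne j$ is open and non-empty. Pick $k$ linearly independent points in it.

Set $\beta_{2j-1}=Tv_j+u_j$ and $\beta_{2j}=Tv_j$ with $u_j\in\R^k$, and let the other columns vanish. The rank is at most $\min(k,2s)$. Centering the rows neither raises the rank nor changes the probabilities.

As $T\to\infty$, the law at each point $x$ chosen for $j$ concentrates on $\{2j-1,2j\}$, with log-odds $u_j^Tx$. These $sk$ log-odds can be prescribed freely. Reserving one point as $x_0$ gives an $(sk-1)$-cube. Now apply \eqref{eq:assouad} with $(k,s)=(r_0,\lfloor L/2\rfloor)$ and with $(k,s)=(d,\lfloor r_0/2\rfloor)$. \qed

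\subsection{Lower bound in Theorem \ref{th:double}}

Let $m$ be the common value of the $m_j$, and put
\[
m'=\min(m-1,L-2),\qquad g=\min\big(\lfloor(L-2)/m'\rfloor,\lfloor(d_0-1)/3\rfloor\big).
\]
Then $m'\ge m/3$ and $g\ge\max\{1,\min(L/m,d_0)/6\}$. Reserve a reference label and a balancing label, and name $gm'$ other labels $(j,k)\in[g]\times[m']$. Every row below has at most $m'$ specified non-zero entries. It is completed to zero sum in the balancing column.

We use $2g+1$ selector rows. One has the entry $T$ at the reference label. For each $j$, two rows hold the vector $Tv_k$ in column $(j,k)$, where $v_1,\dots,v_{m'}$ are distinct unit vectors in the positive quadrant. All other rows are called data rows.

Consider a point that equals $1$ in the reference row, $v_k$ in the rows of $j$, and $0$ in the other selector rows. As $T\to\infty$, its law concentrates on $(j,k)$ and the reference label. The log-odds equal the inner product of the point with column $(j,k)$ over the data rows. The point whose only non-zero coordinate is a $1$ in the reference row serves as $x_0$.

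Suppose that, within a bundle of $b$ data rows, column $(j,k)$ has exactly one non-zero entry, equal to $\pm1$. Use $1+\lceil\log_2b\rceil$ points that select $(j,k)$ and vanish on the other data rows. On the bundle, one of them is all ones, and the others list the binary digits of the row number, coded as $\pm1$. Their log-odds are $\pm1$ and determine the sign and position of the entry. We use this in two ways.

First, we may fill $d_0-2g-1\ge\max(g,d_0/4)$ data rows. Form from them as many bundles of size $g$ as possible. For each bundle and each $k$, put a signed permutation matrix in the columns $(1,k),\dots,(g,k)$. Each such matrix has $2^gg!$ possible values and is read by $g(1+\lceil\log_2g\rceil)$ points. In total we obtain $K_0\ge cd_0m\ln(2g)$ points carrying at least $2^{cK_0}$ sign patterns.

Second, keep only the three selector rows needed for the label $(1,1)$. From the other rows form $d_0-3$ bundles of size $\lfloor(d-3)/(d_0-3)\rfloor$, and put one signed entry of column $(1,1)$ in each. This gives $K_0\ge cd_0\ln(ed/d_0)$ points, again with at least $2^{cK_0}$ patterns.

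In each case Sauer's lemma yields a shattered subset of at least $cK_0$ points. Multiplying the data rows by $\ln\frac{1+t}{1-t}$, with a limit for $t=1$, turns it into a cube. The larger of the two cubes has dimension at least $cD(\min\{L,M\})$, and \eqref{eq:assouad} applies. \qed

\section{Proof of Theorem \ref{th:hard}}

We turn a classifier into a distinguisher, in the manner of \citet{DLS}. The correction of rare errors by small low-rank blocks follows an idea of \citet{JLS}. We merge the blocks with the quadratic weights used by \citet{Strassen} to degenerate matrix multiplication. Below, ``with high probability'' means with probability tending to one as $N\to\infty$.

{\em The data.} Divide each equation by its first coefficient. For $w=(l,\gamma)\in[N]\times\mathbb F_q^*$ write $s(w)=\gamma s_l$, and identify these pairs with the integers in $[W]$, $W=N(q-1)$. An equation becomes $(i,v,w,z)$, where $z=s_i+s(v)+s(w)+\xi$ in the noisy case. Put
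\[
b=\lceil\sqrt q\rceil,\qquad \rho=\lceil\ln N\rceil,\qquad \epsilon=\frac1{4q^2\rho},\qquad g(w)=\lceil w/b\rceil .
\]
Each $w$ is expected to be the third entry of order $N^{0.2}$ equations. With high probability every $w$ therefore occurs at least $qb$ times. Keep its first $qb$ equations and index them by $(w,k,t)$, with $k\in[q]$ and $t\in[b]$. This leaves $K=Wqb\asymp N^{1.25}$ equations.

For each of them draw a uniform sign $y$, put $z'=z+y$, and form the labeled point
\[
x=\big(1,\ w,\ \bfe_{(i,z')},\ \bfe_v,\ \epsilon^{k^2}\bfe_{(k-g(w),t)}\big),\qquad\text{with label }(w,y).
\]
The $\bfe$'s are standard basis vectors in three separate groups of coordinates. Thus $d=O(Nq)$ and $L=2W$. The points have polynomial bit length and are computed without knowing $s$.

{\em A low-rank matrix fits all labels in the noisy case.} Let $\overline u\in\{0,\dots,q-1\}$ represent $u\in\mathbb F_q$, and put
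\[
f=\overline{z'-s_i}-\overline{s(v)+s(w)} .
\]
Then $|f|<q$. Call the equation {\em exceptional} if $\xi\ne0$ or $s(v)+s(w)\in\{0,-1\}$. For all other equations $f=y$. With high probability $s$ has at most $2N/q$ zero coordinates. Given such an $s$ and all the third entries, the retained equations are exceptional independently, each with probability at most $C/q$.

Let $E^{g,k}$ be the matrix with rows $t\in[b]$ and columns $\{w:g(w)=g\}$ whose entry is $y$ if equation $(w,k,t)$ is exceptional, and $0$ otherwise. It has at most $b^2\le4q$ entries. The probability that $\rho$ or more of them are non-zero is at most $C^\rho/\rho!$, which is smaller than any fixed power of $1/N$. So with high probability all these matrices factor as
\[
E^{g,k}_{tw}=\langle\phi_t^{g,k},\chi_w^k\rangle,\qquad \phi_t^{g,k},\ \chi_w^k\in\{0,\pm1\}^\rho .
\]
Set $\phi_t^{g,k}=0$ for integers $g$ out of range. Define a matrix $F$ of rank at most $q\rho$ by
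\[
F_{(j,t),w}=\sum_{k'=1}^q\Big\langle\epsilon^{(k')^2-2k'j}\phi_t^{k'-j,k'},\ \epsilon^{-2k'g(w)}\chi_w^{k'}\Big\rangle .
\]
For $j=k-g(w)$, the term $k'$ of $\epsilon^{k^2}F_{(j,t),w}$ carries the factor $\epsilon^{(k-k')^2}$. Hence
\[
\big|\epsilon^{k^2}F_{(j,t),w}-E^{g(w),k}_{tw}\big|\le q\rho\epsilon=\frac1{4q}.
\]
It follows that every retained equation, exceptional or not, satisfies
\begin{equation}\label{eq:fit}
y\big(f+2q\,\epsilon^{k^2}F_{(k-g(w),t),w}\big)\ge1/2 .
\end{equation}

Let column $(w',y')$ of $B$ be
\[
\Big(-T(w')^2,\ \ 2Tw',\ \ y'\big(\overline{z'-s_i}\big)_{(i,z')},\ \ -y'\big(\overline{s(v)+s(w')}\big)_v,\ \ 2qy'F_{\cdot,w'}\Big).
\]
The block indexed by $(i,z')$ has rank one, and the block indexed by $v$ has at most $q$ distinct rows. So $B$ has rank at most $r_0=3+q+q\rho$. The first two coordinates contribute $T(w^2-(w-w')^2)$ to the score. For large $T$, this and \eqref{eq:fit} make $(w,y)$ the unique maximizer at each of the $K$ points.

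Center the rows of $B$, and scale it so that at each point all other labels together have probability at most $K^{-2}$. Let $\mathbb P_X$ be uniform on the $K$ points. The margin condition holds, and $D=r_0(L+d)=O(N^{1.2}\ln N)$. Hence $n=\lfloor K/2\rfloor\ge D^{1.04}$ for large $N$.

{\em The distinguisher.} Draw $n+1$ of the labeled points with replacement. Run the supposed classifier on the first $n$, and accept if it predicts the last label. In the noisy case, on the events above, these draws are within total variation $1/K$ of a sample from $(B,\mathbb P_X)$. So we accept with probability at least $9/10-o(1)$.

With uniform right-hand sides, the signs $y$ are independent of all the feature vectors. The last point is absent from the first $n$ with probability at least $1/2$, and its label is then predicted with probability at most $1/2$. So we accept with probability at most $3/4+o(1)$. This contradicts Assumption~\ref{as:lpn}. \qed

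\end{document}
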